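\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\P{\mathbb{P}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\OO{\mathcal{O}}
\def\A{\mathfrak{A}}
\def\SS{\mathfrak{S}}
\def\Cl{\mathrm{Cl}}
\def\Br{\mathrm{Br}}
\def\CH{\mathrm{CH}}
\def\Sing{\mathrm{Sing}}
\def\ii{\mathrm{i}}
\def\le{\leqslant}
\def\ge{\geqslant}

\title{Rationality of double quadrics with icosahedral symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that exactly three double quadrics with isolated singularities and an action of a finite simple non-abelian group are rational, and that only one of them covers a smooth quadric. We also prove that at most countably many double quadrics of this kind are stably rational.
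\end{abstract}

\maketitle

\section{Introduction}

This paper is about \emph{double quadrics}, that is, double covers $\pi\colon X\to Q$ of an irreducible quadric $Q\subset\P^4$ branched over a quartic section $S$. Such a threefold is non-rational if $Q$ is smooth and $X$ is nodal and $\Q$-factorial \cite{Shramov}. The same is true if $Q$ has rank $4$ and $S$ is a smooth surface that misses the vertex \cite{Grinenko}. Much less is known when $X$ has a large class group or worse singularities.

In connection with finite subgroups of the Cremona group, Przyjalkowski and Shramov \cite{PS} considered double quadrics with an action of a finite simple non-abelian group. They showed that the group is $\A_5$ or $\A_6$. If $Q$ is smooth and the singularities of $X$ are isolated, then $X$ is isomorphic to a member of their two-parameter family $X_{\mu,\nu}$. By \cite[Theorem~1.2]{PS}, all but finitely many $X_{\mu,\nu}$ are non-rational, and a very general one is not stably rational. Rationality was left undecided for the non-nodal members, for those with $35$ or $40$ nodes, and for an unspecified finite set of members with $30$ nodes. No rational member was found.

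Our first result settles all these cases, and allows $Q$ to be singular. Let $e_j$ be the elementary symmetric polynomials in $x_1,\ldots,x_5$. Denote by $X(A,B,C)$ the double quadric given by
\begin{equation}\label{eq:X}
e_1=At,\qquad e_2=Bt^2,\qquad u^2=e_4-Ct^4
\end{equation}
in $\P(1^6,2)$, where $u$ has weight $2$. Its isomorphism class does not change under the \emph{rescaling} $(A,B,C)\mapsto(\lambda A,\lambda^2B,\lambda^4C)$.

\begin{theorem}\label{theorem:main}
Every double quadric with at most isolated singularities and a faithful action of a finite simple non-abelian group is isomorphic to some $X(A,B,C)$. The threefold $X(A,B,C)$ is rational if and only if, up to rescaling, $(A,B,C)$ is one of the triples
$$
(15,30,225),\qquad (5,10,25),\qquad (5,10,5).
$$
The quadric $Q$ is smooth only for the first of them. In particular, $X_{\mu,\nu}$ is rational if and only if
\begin{equation}\label{eq:rational-mu-nu}
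(\mu,\nu)=\Big(-\frac15\pm\frac{\sqrt6}{30}\ii,\ -\frac{7}{250}\pm\frac{4\sqrt6}{375}\ii\Big),
\end{equation}
where the two signs agree.
\end{theorem}

The values \eqref{eq:rational-mu-nu} are those for which $X_{\mu,\nu}$ has $40$ nodes, see \cite[Table~1]{PS}. Our second result replaces the words ``very general'' by explicit conditions.

\begin{theorem}\label{theorem:stable}
The threefold $X(A,B,C)$ is not stably rational in each of the following cases.
\begin{itemize}
\item[(i)] One has $C=0$.
\item[(ii)] One has $C\neq0$, and at least one of the numbers $A^4/C$ and $B^2/C$ is not integral over $\Z[\frac1{30}]$.
\item[(iii)] One has $B^2=4C\ne0$, and $A^2/B$ is an algebraic number that is integral at some prime over $2$.
\end{itemize}
In particular, $X_{\mu,\nu}$ is not stably rational if $\mu$ or $\nu$ is transcendental.
\end{theorem}

\begin{remark}
Thus the possible exceptions form a countable set, whereas \cite{PS} allows a countable union of curves. Case~(ii) includes smooth threefolds defined over $\Q$, such as $X(0,1,7)$. Case~(iii) includes the threefolds with $35$ nodes, for which $A^2/B=2\pm\ii$. We do not know whether any of the remaining non-rational threefolds, for instance the one with an action of $\A_6$, is stably rational.
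\end{remark}

The main step is to see that for $B^2=4C$ our threefolds come from quadric sections of the Coble fourfold. This fourfold is birational to a $\P^2$-bundle over the quintic del Pezzo surface, see \cite{FV} and \cite{CKS}. Cheltsov, Kuznetsov and Shramov \cite{CKS} used the resulting conic bundles to study the $\SS_6$-invariant quadric sections, exactly one of which belongs to our family. We follow their strategy, with a description of the bundle that works over $\Z$. Prym varieties do not help in the case of $35$ nodes, and there we use the method of Koll\'ar \cite{Kollar} and Totaro \cite{Totaro} in characteristic~$2$. Ottem \cite{Ottem} recently applied the same method to a quartic double solid with ten nodes. The recent criterion \cite{CKPZ} offers another approach to non-rationality of conic bundles; we do not use it. For $C=0$ the obstruction is of Artin--Mumford type. It was found in \cite[\S5]{PS} for general $A$ and $B$, see also \cite{Kuznetsova}. We need it for \emph{all} $(A,B)\neq(0,0)$, and also in positive characteristic.

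The paper is organized as follows. In \S\ref{section:preliminaries} we prove two general lemmas. In \S\ref{section:equations} we derive equations \eqref{eq:X}, find the singular points, and treat the case $C(B^2-4C)\neq0$. In \S\ref{section:Coble} we construct the conic bundles and the remaining rational examples. In \S\ref{section:non-rational} we show that all other threefolds with $B^2=4C\ne0$ are non-rational. Finally, in \S\ref{section:AM} we deal with the case $C=0$ and complete the proofs of both theorems.

\subsection*{Notation and conventions}
Varieties are complex unless stated otherwise. A node is an ordinary double point. The projectivization of a vector bundle parameterizes lines in its fibers. We write $\sigma_j$ for the sum of the $j$th powers of five variables, and $(f,g)$ for the Brauer class of a quaternion algebra. We call a field \emph{admissible} if it is algebraically closed and its characteristic is not $2$, $3$, or~$5$.

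\section{Preliminaries}\label{section:preliminaries}

A projective variety $Y$ over an algebraically closed field $k$ has a \emph{decomposition of the diagonal} if the class of its generic point in $\CH_0(Y_{k(Y)})$ comes from $\CH_0(Y)$. A stably rational complex variety has this property. In a flat projective family over a discrete valuation ring with geometrically integral fibers, the property passes from the geometric generic fiber to the geometric special fiber. This is the specialization method of \cite{Voisin} and \cite{CTP}; see \cite[\S\S7--8]{Schreieder} for singular varieties. The next lemma lets us avoid resolutions, in the spirit of~\cite{Schreieder}.

\begin{lemma}\label{lemma:Brauer}
Let $Y$ be a normal projective threefold with isolated singularities over an admissible field $k$, and let $\alpha\in\Br(k(Y))$ have order $2$. Suppose that $\alpha$ is unramified along all prime divisors of $Y$, and vanishes over the fraction field of the henselization of $Y$ at each singular point. Let $Y\to Z$ be a birational morphism of projective varieties whose exceptional locus $E$ has dimension at most $1$, for instance the identity. Then $Z$ has no decomposition of the diagonal.
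\end{lemma}

\begin{proof}
Let $j\colon Y^o\to Y$ be the inclusion of the smooth locus. By purity $\alpha\in\Br(Y^o)$. One has $j_*\mathbb{G}_m=\mathbb{G}_m$, and the higher direct images are supported at the singular points. The image of $\alpha$ in the stalks of $R^2j_*\mathbb{G}_m$ is zero by assumption. By the Leray spectral sequence $\alpha$ extends to a class in $H^2(Y,\mathbb{G}_m)$.

Put $F=k(Y)$. Evaluation of this class is a homomorphism $\CH_0(Y_F)\to\Br(F)$, see \cite[\S6.4]{CTS}. It sends the generic point to $\alpha\ne0$. It kills the cycles defined over $k$, and by Tsen's theorem also those supported on $E_F$. If $Z$ had a decomposition of the diagonal, the localization sequence would express the generic point as a sum of cycles of these two kinds.
\end{proof}

For a smooth quadric the following is Cynk's criterion \cite{Cynk}. We need it for a cone as well.

\begin{lemma}\label{lemma:Cl}
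Let $\pi\colon X\to Q$ be a double quadric, where $Q$ has rank $4$ or $5$. Suppose that $S$ is disjoint from $\Sing(Q)$, and that the singular points of $S$ are nodes imposing independent conditions on cubics. Then $\Cl(X)=\pi^*\Cl(Q)$.
\end{lemma}

\begin{proof}
Put $\Sigma=\Sing(S)\cup\Sing(Q)$, $Q^o=Q\setminus\Sigma$, and $X^o=\pi^{-1}(Q^o)$. Let $\iota$ be the Galois involution. The anti-invariant part of $\pi_*\Omega^1_{X^o}$ is $\mathcal{F}=\Omega^1_{Q^o}(\log S)(-2)$. The Jacobian matrix of the quartic and the quadric gives an exact sequence
$$
0\to\OO(-6)\oplus\OO(-4)\to\OO(-3)^{\oplus5}\to\mathcal{F}\to0
$$
on $Q^o$. One has $H^1(Q^o,\OO(j))=0$, and $H^2(Q^o,\OO(j))$ is the kernel of the map $H^3_\Sigma(\OO(j))\to H^3(Q,\OO(j))$. Since $\omega_Q=\OO(-3)$, local and global duality identify $H^1(Q^o,\mathcal{F})^\vee$ with the cokernel of
\begin{equation}\label{eq:evaluation}
H^0\big(Q,\OO(3)\oplus\OO(1)\big)\to H^0(Q,\mathcal{T}),
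\end{equation}
where $\mathcal T$ is the cokernel of the Jacobian matrix $\OO_Q^{\oplus5}\to\OO_Q(3)\oplus\OO_Q(1)$. The sheaf $\mathcal{T}$ has length one at each point of $\Sigma$. At a node of $S$ it is generated by $\OO(3)$. At the vertex it is generated by $\OO(1)$, while $\OO(3)$ maps to zero. Hence \eqref{eq:evaluation} is surjective, and $\iota$ acts trivially on $H^1(X^o,\Omega^1)$.

A general $H\in|\pi^*\OO(1)|$ is a smooth K3 surface in $X^o$. The restriction $\Cl(X)\to\mathrm{Pic}(H)$ is injective, as it is for a general member of any ample free linear system on a normal projective threefold \cite[Theorem~1]{RS}. Also $\mathrm{Pic}(H)$ embeds into $H^1(H,\Omega^1_H)$. Therefore $D\sim\iota D$ for every Weil divisor $D$. By Hilbert's Theorem~90, $D$ is linearly equivalent to an $\iota$-invariant divisor. The latter is a pull-back plus a multiple of the ramification divisor, whose class is $\pi^*\OO(2)$.
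\end{proof}

\section{Equations and singularities}\label{section:equations}

\begin{lemma}\label{lemma:normal-form}
The first assertion of Theorem~\ref{theorem:main} holds.
\end{lemma}

\begin{proof}
By \cite[\S3 and \S6]{PS} there is an action of $\A_5$ on $X$ such that $\P^4$ is the projectivization of the permutation representation. Choose an invariant coordinate $t$, and coordinates $y_1,\ldots,y_5$ with zero sum that are permuted by $\A_5$. Then $Q$ is given by $e_2(y)=\varepsilon t^2$, and $S$ is cut out by a linear combination of $e_4(y)$, $te_3(y)$, and $t^4$. The coefficient of $e_4(y)$ is not zero, since otherwise $S$ is singular along a curve. So the quartic can be written as $e_4(y)+2\theta te_3(y)+bt^4$. For $x_i=y_i+\theta t$ one has
$$
e_4(x)=e_4(y)+2\theta te_3(y)+3\theta^2t^2e_2(y)+5\theta^4t^4.
$$
This gives \eqref{eq:X} with $A=5\theta$, $B=\varepsilon+10\theta^2$, and $C=3\theta^2\varepsilon+5\theta^4-b$.
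\end{proof}

The threefold $X_{\mu,\nu}$ is the double cover of the quadric $\sigma_2=0$ branched over $\sigma_4+4\mu\sigma_3\sigma_1+\nu\sigma_1^4=0$. Put $t=\sigma_1$ and $\theta=-(1+3\mu)/2$, and add $\theta t$ to each coordinate. Newton's identities give $X_{\mu,\nu}\cong X(A,B,C)$ with
\begin{equation}\label{eq:dictionary}
\begin{gathered}
A=1+5\theta,\qquad B=\tfrac12+4\theta+10\theta^2,\\
C=5\theta^4+4\theta^3+\tfrac32\theta^2+\tfrac13\theta+\tfrac1{24}+\tfrac14\nu.
\end{gathered}
\end{equation}
This is a bijection between pairs $(\mu,\nu)$ and triples with $2A^2-5B=-\frac12$.

\begin{remark}\label{remark:vertex}
The quadric $Q$ is singular if and only if $2A^2=5B$. In this case it has rank $4$, and its vertex is $y=0$. Up to rescaling, $S$ passes through the vertex only for the triples $(5,10,5)$ and $(0,0,0)$. In the first case $X$ is given by $e_2(y)=0$ and $u^2=e_4(y)+2te_3(y)$. Eliminating $t$, we see that it is rational. In the second case $X$ is a cone over a double cover of a quadric surface branched over the curve $e_1=e_2=e_4=0$. This curve is smooth by the proof of Lemma~\ref{lemma:sing} below. So the base of the cone is a K3 surface, and $X$ is not stably rational.
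\end{remark}

The next lemma is a version of \cite[Lemma~4.3]{PS} in our coordinates.

\begin{lemma}\label{lemma:sing}
Over an admissible field, the singular points of $S$ other than the vertex of $Q$ are the points of $S$ with $t=1$ such that, up to permutation, $x$ is one of the following vectors:
\begin{itemize}
\item[(a)] $(r,r,r,r,s)$ with $r\neq s$;
\item[(b)] $(r,r,r,s,s)$ with $r\neq s$;
\item[(c)] $(0,0,0,r,s)$ with $rs(r-s)\ne0$;
\item[(d)] $(r,r,-r,-r,s)$ with $r(r^2-s^2)\neq0$.
\end{itemize}
They are finite in number. Such a point is a node in case \textup{(a)} if $r\ne0$, in case \textup{(b)} if $r(r+s)\neq0$, and always in case~\textup{(c)}.
\end{lemma}

\begin{proof}
Put $f(z)=\prod(z+x_i)$ and $g=\gcd(f,f')$. The image of the differential of the map $x\mapsto f$ is spanned by the polynomials $f/(z+x_i)$. It consists of the multiples of $g$ of degree at most $4$. So $de_1,de_2,de_4$ are dependent if and only if some non-zero functional $\ell$ on polynomials of degree at most $4$ kills $1$, $z^2$, and these multiples. Equivalently, $1$ and $z^2$ do not span $k[z]/(g)$. This means that either $\deg g\ge3$ or $g=z^2-r^2$. So either $x$ is as in (a)--(d), or all $x_i$ are equal.

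One has
\begin{equation}\label{eq:r-s}
2e_1^2-5e_2=2(r-s)^2\ \text{ in case (a)},\qquad 2e_1^2-5e_2=3(r-s)^2\ \text{ in case (b)},
\end{equation}
while $e_2=rs$ in case (c) and $e_2=-2r^2$ in case (d). Hence the curve $e_1=e_2=e_4=0$ is smooth, and $S$ has no singular points with $t=0$. In each case $A$ and $B$ leave finitely many choices for $r$ and $s$. A point of $Q$ with $t=1$ and equal $x_i$ is the vertex.

In cases (a) and (b) the tangent space to $Q$ is the direct sum, over the blocks of equal coordinates, of the spaces of vectors $v$ with zero sum. The quadratic part of the equation of $S$ is proportional to that of $\ell(f)$. This is an orthogonal sum, in which the block with value $r$ contributes $\ell\big(f/(z+r)^2\big)e_2(v)$. If the coefficient here vanishes, then $\ell$ kills the multiples of $g/(z+r)$, so that this quadratic polynomial has no linear term. The same holds for $s$ in case (b). Thus the quadratic part can degenerate only if $r=0$, or if $s=-r$ in case~(b). In case (c) the functions $x_1,x_2,x_3$ are local coordinates on $Q$, and the quadratic part of $e_4$ is $rs\,e_2(x_1,x_2,x_3)$.
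\end{proof}

Note that every function on an $\SS_5$-orbit of type (a) or (b) is a polynomial of degree at most $2$ in the coordinates.

\begin{proposition}\label{proposition:general}
Suppose that $C(B^2-4C)\neq0$, and $(A,B,C)$ is not a rescaling of $(5,10,5)$. Then $X(A,B,C)$ is non-rational.
\end{proposition}

\begin{proof}
If three coordinates $x_i$ vanish, then $e_4=0$. If $x=(r,r,-r,-r,s)$, then $e_2^2=4e_4$. So all singular points of $S$ are nodes of types (a) and (b). If $Q$ is a cone, there are none by \eqref{eq:r-s}, and $X$ is non-rational by \cite{Grinenko}.

Let $Q$ be smooth. Rescale so that $2A^2-5B=150$, and put $y_i=x_i-A/5$. By \eqref{eq:r-s} the only possible singular orbits are those of
$$
y=\pm\sqrt3\,(1,1,1,1,-4),\qquad y=\pm\sqrt2\,(2,2,2,-3,-3).
$$
The pair $(\sigma_3(y),\sigma_4(y))$ takes the values $(\mp180\sqrt3,2340)$ and $(\mp60\sqrt2,840)$ on them. The surface $S$ is given by an affine linear equation in $\sigma_3(y)$ and $\sigma_4(y)$, and no three of these four points are collinear. So there are at most two singular orbits.

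One orbit imposes independent conditions on cubics. Suppose that there are two orbits $O$ and $O'$, on which the $y_i$ take the values $r,s$ and $r',s'$, respectively. The polynomials $\varphi_i=(y_i-r')(y_i-s')$ vanish on $O'$. On $O$ one has $\varphi_i=(r+s-r'-s')y_i+\mathrm{const}$, and $r+s\neq r'+s'$. Hence the polynomials $\sigma_3(y)-\sigma_3(O')$, $\varphi_i$, and $\varphi_iy_j$ vanish on $O'$ and span all functions on $O$. Thus the nodes again impose independent conditions on cubics. By Lemma~\ref{lemma:Cl} the threefold $X$ is factorial, so it is non-rational by \cite[Theorem~1.1]{Shramov}.
\end{proof}

\section{Quadric sections of the Coble fourfold}\label{section:Coble}

In this section we suppose that $B^2=4C$ and $(A,B)\neq(0,0)$. Everything up to and including Lemma~\ref{lemma:discriminant} is valid over any admissible field. Put $\rho=\ii u-e_2/2$. The last of the equations \eqref{eq:X} becomes
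\begin{equation}\label{eq:Coble}
\rho^2+e_2\rho+e_4=0.
\end{equation}
This equation defines a fourfold $\mathcal{Y}\subset\P(1^5,2)$. It is the Coble fourfold, although we will not need this fact.

Let $T\subset\P^5$ be given in coordinates $h,a_1,\ldots,a_5$ by
$$
a_ia_{i+1}=h(h+a_{i+3}),\qquad i\in\Z/5.
$$
This is the anticanonical model of the quintic del Pezzo surface $\overline{M}_{0,5}$, written in the coordinates of frieze patterns \cite{Coxeter}. It is smooth over $\Z$. Unless $h$ appears in a formula, we put $h=1$. The open subset $a_1\cdots a_5\neq0$ of this chart is identified with $M_{0,5}$ as follows. Five distinct points of $\P^1$ are represented by vectors $q_i$ with $q_{i+5}=-q_i$ and $\det(q_i,q_{i+1})=1$, and then $a_i=\det(q_{i-1},q_{i+1})$. Explicitly,
$$
q_1=(1,0),\quad q_2=(0,1),\quad q_3=(-1,a_2),\quad q_4=(-a_3,a_5),\quad q_5=(-a_1,1).
$$
We put
$$
m=a_1a_2a_3a_4a_5=3+\sum a_i,
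$$
and also regard $m$ as the linear form $3h+\sum a_i$.

For a symmetric bilinear form $\beta$ in two variables put $x_i=\beta(q_i,q_{i+1})$. The vectors $x$ obtained in this way form the row space of the matrix
\begin{equation}\label{eq:matrix}
\begin{pmatrix}
0&0&a_3&a_1a_3&a_1\\
1&-1&-1-2a_5&-1-2a_3&-1\\
0&a_2&a_2a_5&a_5&0
\end{pmatrix}.
\end{equation}
Its maximal minors are
\begin{equation}\label{eq:minors}
M_{i,i+1,i+2}=1+a_{i-1},\qquad M_{i,i+1,i+3}=1+a_i+a_{i+2}.
\end{equation}
Over $\Z$ they span all linear forms on $\P^5$. So they define a morphism $T\to\mathrm{Gr}(3,5)$, that is, a subbundle $U\subset\OO_T^{\oplus5}$ of rank $3$ with $\det U\cong\omega_T$. It is defined over $\Z$ and is equivariant under the cyclic shift of indices. The first and the third rows of \eqref{eq:matrix} are proportional to
$$
f_1=(0,0,a_1^{-1},1,a_3^{-1}),\qquad f_2=(0,a_5^{-1},1,a_2^{-1},0),
$$
and one computes
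\begin{equation}\label{eq:binary}
e_2(\xi f_1+\eta f_2)=a_2\xi^2+\Big(2+a_4+\frac{a_4}{m}\Big)\xi\eta+a_1\eta^2.
\end{equation}

\begin{lemma}[{cf. \cite{FV}, \cite{CKS}}]\label{lemma:Coble}
The formula $\rho=-\det\beta$ defines a morphism $\P(U)\to\mathcal{Y}$. It is an isomorphism over the subset $e_4\prod_{i<j}(x_i+x_j)\neq0$.
\end{lemma}

\begin{proof}
Put $\rho=w^2$. For $w\neq0$ equation \eqref{eq:Coble} is equivalent to
$$
\prod(x_i+w)=\prod(x_i-w).
$$
In a suitable unimodular basis a non-degenerate form is $\beta=w(\xi\eta'+\xi'\eta)$. Writing $q_i=(\xi_i,\eta_i)$, we get $x_i+w=2w\xi_i\eta_{i+1}$ and $x_i-w=2w\xi_{i+1}\eta_i$. So \eqref{eq:Coble} holds. By normality it follows that $\rho$ is regular on the whole total space of $U$.

Conversely, take a point of the given subset of $\mathcal{Y}$. Then $w\ne0$. Also $x_i\neq\pm w$, since otherwise $x_j=\mp w$ for some $j$. The equations
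$$
\frac{\zeta_i}{\zeta_{i+1}}=\frac{x_i+w}{x_i-w}
$$
determine five points $\zeta_i=\xi_i/\eta_i$ up to a common factor. They are distinct because $w\ne0$ and $x_i+x_{i+1}\neq0$. Together with the above form $\beta$ they give a point of $\P(U)$, which does not depend on the factor or on the sign of $w$. This is the inverse map.
\end{proof}

Put $U_A=\{(x,t)\in U\oplus\OO_T\mid e_1=At\}$, and let $X'\subset\P(U_A)$ be given by $e_2=Bt^2$. By Lemma~\ref{lemma:Coble} there is a morphism $X'\to X$ that is an isomorphism over a dense open subset. If $A\neq0$, then $U_A\cong U$, and $X'$ is given by $A^2e_2=Be_1^2$.

\begin{lemma}\label{lemma:discriminant}
Suppose that $A\neq0$. Then $X'$ is integral, and the discriminant curve $\Delta\in|-2K_T|$ of the conic fibration $X'\to T$ is
\begin{equation}\label{eq:Delta}
2B\prod(a_i+2)=(15B-2A^2)(m^2+1).
\end{equation}
\end{lemma}

\begin{proof}
By the Cauchy--Binet formula, the Gram determinant of $\sigma_2+\lambda e_1^2$ on the rows of \eqref{eq:matrix} equals $D_0+\lambda D_1$, where
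\begin{align*}
D_0&=\sum_{i<j<l}M_{ijl}^2=\sum(1+a_i)^2+\sum(1+a_i+a_{i+2})^2,\\
D_1&=\sum_{i<j}\Big(\sum_lM_{ijl}\Big)^2=\sum(m-a_i)^2+\sum(m-2-a_i-a_{i+2})^2.
\end{align*}
Put $n=\sum a_ia_{i+2}$. The equations of $T$ give $\sum a_i^2=m^2-8m+5-2n$, and
\begin{gather*}
D_0=3m^2-18m+7-4n,\qquad D_1=7m^2-18m+11-4n,\\
\prod(a_i+2)=4m^2+9m+2+2n.
\end{gather*}
We use the last formula to regard $\prod(a_i+2)$ as a quadric in $\P^5$. Thus $D_1-D_0=4(m^2+1)$ and $D_1=15(m^2+1)-2\prod(a_i+2)$. Taking $\lambda=2B/A^2-1$, we get \eqref{eq:Delta}.

In particular, the generic conic is smooth. To see that $X'$ is integral it remains to check that only finitely many fibers of $\P(U)$ are planes contained in $Q$. A smooth quadric contains no planes. On a cone every plane passes through the vertex $(1:1:1:1:1)$, which has only two preimages in $\P(U)$ by Lemma~\ref{lemma:Coble}.
\end{proof}

Recall that the Brauer class of the generic conic is unramified outside $\Delta$. Its residue along a reduced component of $\Delta$ is the discriminant of any non-degenerate binary subform over the function field of this component.

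\begin{proposition}\label{proposition:rational}
The threefolds $X(5,10,25)$ and $X(15,30,225)$ are rational.
\end{proposition}

\begin{proof}
It is enough to show that the generic conic has a point over $\C(T)$. In the first case $Q$ is a cone, so it contains a plane. Any two planes in $\P^4$ meet, and this gives the required point.

In the second case $15B=2A^2$, so $\Delta$ is the union of the five smooth conics $a_i=-2$. They are permuted by the cyclic shift. The conic $a_4=-2$ is parameterized by
$$
a_1=a,\qquad a_2=-\frac1a,\qquad a_3=-\frac{1+a}2,\qquad a_5=\frac{1-a}{2a}.
$$
Along it the first and the third rows of \eqref{eq:matrix} are proportional to
$$
(0,0,1+a,a+a^2,-2a)\quad\text{and}\quad(0,2a,1-a,a^2-a,0).
$$
On the span of these vectors the form $e_2-\frac2{15}e_1^2$ equals
$$
-a(1+a)^2\xi^2+4a^2\xi\eta+a(1-a)^2\eta^2-\tfrac2{15}(1+a^2)^2(\xi+\eta)^2.
$$
Its discriminant is $-\frac4{15}a^2(1+a^2)^2$, which is a non-zero square in $\C(a)$. So all residues vanish. Since $\Br(T)=0$, the generic conic has a point.
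\end{proof}

\section{Non-rational quadric sections}\label{section:non-rational}

We keep the notation of \S\ref{section:Coble}, suppose that $B^2=4C\neq0$, and put $\kappa=A^2/B$.

We will use the following facts. Let $P$ be a smooth projective threefold over an algebraically closed field of characteristic $2$, let $L$ be a line bundle, and let $s\in H^0(P,L^{2})$. Suppose that the zero scheme of $ds\in H^0(P,\Omega^1_P\otimes L^2)$ is finite and has length $2$ at each of its points; such critical points are called almost nondegenerate. Then the double cover $Y$ given by $t^2=s$ has a universally $\CH_0$-trivial resolution $\tilde Y\to Y$, and the pull-back of $\omega_P\otimes L^2$ is a subsheaf of $\Omega^2_{\tilde Y}$; see \cite{Kollar}, \cite{CTP-cyclic}, and \cite[\S\S3--4]{Okada}. If $H^0(\tilde Y,\Omega^2_{\tilde Y})\neq0$, then a variety of characteristic zero that specializes to $Y$ in a flat projective family is not geometrically stably rational \cite[Lemma~2.2 and Theorem~2.3]{Totaro}.

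\begin{proposition}\label{proposition:two}
If $\kappa$ is an algebraic number that is integral at some prime over $2$, then $X$ is not stably rational.
\end{proposition}

\begin{proof}
Rescale so that $B=1$. Then $A$ lies in a discrete valuation ring $R\subset\overline\Q$ with residue field $k=\overline{\mathbb{F}}_2$. Over $k$ the second row of \eqref{eq:matrix} is $\mathbf{1}=(1,1,1,1,1)$. One has $e_1(\mathbf 1)=1$ and $e_2(x+\lambda\mathbf1)=e_2(x)$. Hence $U_A$ is a vector bundle of rank $3$ on $T_R$, even if $A=0$. Moreover, $U_k=V\oplus\OO\cdot\mathbf1$, where $V$ is the kernel of $e_1$. Writing $x=v+At\mathbf 1$, we see that $X'$ specializes to the double cover
$$
Y=\{t^2=e_2(v)\}
$$
of $P=\P(V)$. Here $L=\OO_P(1)$ and $s=e_2$. Since $\det V\cong\omega_T$, the bundle $\omega_P\otimes L^2$ is trivial. So it is enough to check that the critical points of $s$ are almost nondegenerate. This will also show that $Y$ is integral, so that $X'$ is integral and birational to $X$.

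Identify $V$ with $U_k/\OO\cdot\mathbf 1$. The polar form of $e_2$ on $V$ is a section of $\det V^\vee$. By \eqref{eq:binary} its value on the first and the third rows of \eqref{eq:matrix} is $1+m$, so this section is $h+m=\sum a_i$. Differentiating along the fibers of $P\to T$, we see that all critical points lie over the curve $h+m=0$.

Consider a point of this curve with $h=1$. There $m=1$, so all $a_i$ are non-zero, and $a_1,a_2$ are local coordinates. One has
$$
a_4(m+1)=a_1^2a_2+a_1a_2^2+a_1^2a_2^2+1.
$$
By \eqref{eq:binary} a critical point $(\xi:\eta)$ satisfies
$$
\eta^2+a_2^2\xi\eta=\xi^2+a_1^2\xi\eta=0.
$$
This forces $a_1a_2=1$, that is, $a_4=0$, which is a contradiction.

There remain five points with $h=m=0$, permuted by the cyclic shift. One of them is the point $b$ given by $h=a_1=a_2=a_4=0$ and $a_3=a_5$. In the chart $a_3=1$ the functions $h$ and $a_5$ are local coordinates near $b$, and
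$$
a_1/h=(h+1)/a_5,\qquad a_2/h=h+a_5.
$$
So the section $f_1$ of $V$ is regular at $b$, with value $(0,0,1,1,0)$. The function $e_2(f_1)=h+a_5$ has non-zero differential. Hence the fiber over $b$ contains a non-critical point, and the zero scheme of $ds$ is finite. Its length is
$$
c_3(\Omega^1_P\otimes\omega_P^{-1})=c_1(P)c_2(P)-c_3(P)=24-14=10.
$$
By symmetry the length over each of the five points is $2$. On the other hand, every critical point has length at least $2$, because the Hessian is an alternating $3\times3$ matrix. So there are five critical points, each of length~$2$.
\end{proof}

\begin{lemma}\label{lemma:smooth}
The curve $\Delta$ is smooth if $\kappa\notin\{\frac{15}2,\frac52,2\pm\ii\}$.
\end{lemma}

\begin{proof}
The curve is given by $\prod(a_i+2)=c(m^2+1)$, where $c=\frac{15}2-\kappa$. The cyclic shift and the map
$$
a_i\mapsto-\frac{a_{2i}}{1+a_{2i}}
$$
are induced by permutations of the five marked points. They generate a group $G\subset\mathrm{Aut}(T)$ of order $20$. Since $\prod(1+a_i)=m^2$, the second map divides both $\prod(a_i+2)$ and $m^2+1$ by $m^2$. So $\Delta$ is $G$-invariant.

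Every involution in $G$ is conjugate to $a_i\mapsto a_{3-i}$. Its fixed locus consists of the twisted cubic $\Gamma$ parameterized by
$$
(h:a_1:\ldots:a_5)=(z^2:z+z^2:z+z^2:z^3:1+2z:z^3)
$$
and the point $(0:0:0:1:0:-1)$. This point is not on $\Delta$, since there $h=m=0$ and $n\ne0$. The fixed points of the cyclic shift have equal coordinates $a_i$, so they lie on $\Gamma$.

Put $\varphi=z+z^2$ and $\psi=1+2z$. The equation of $\Delta$ restricts to $\Gamma$ as the binary sextic
$$
(1+2z+2z^2)\Big((3\varphi+2\psi)^2-c\,(2\varphi^2+2\varphi\psi+\psi^2)\Big).
$$
The second factor is a quadratic form in $\varphi,\psi$ with discriminant $4c(5-c)$. The map $(\varphi:\psi)\colon\Gamma\to\P^1$ has degree two and is ramified at the roots of the first factor, where $\varphi=-\frac12$ and $\psi=\pm\ii$. The second factor vanishes at one of these roots only if $c=\frac{11}2\pm\ii$. So under our assumption $\Delta$ meets $\Gamma$ transversally at six smooth points of~$\Delta$.

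The union of multiple components of $\Delta$ is $G$-invariant. Since $\mathrm{Pic}(T)^G=\Z K_T$, it would meet $\Gamma$ if it were non-empty. So $\Delta$ is reduced, and $G$ acts freely on $\Sing(\Delta)$. But $\Delta$ has arithmetic genus $6$ and at most $10$ components, so it has at most $15$ singular points. Therefore it has none.
\end{proof}

\begin{corollary}\label{corollary:Prym}
If $\kappa\notin\{\frac{15}2,\frac52\}$, then $X$ is non-rational.
\end{corollary}

\begin{proof}
For $\kappa=0$ and $\kappa=2\pm\ii$ apply Proposition~\ref{proposition:two}. For the other values $\Delta$ is smooth, so $X'$ is smooth, and the components of singular fibers define an \'etale double cover $\tilde\Delta\to\Delta$. These covers form a family over a connected base, so either all of them are trivial, or none is. If the cover is trivial, then all residues vanish and $X$ is rational. This is not the case for $\kappa=1$ by Proposition~\ref{proposition:two}. Hence $X'\to T$ is a standard conic bundle.

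Its intermediate Jacobian is the Prym variety of $\tilde\Delta\to\Delta$. Since $\Delta$ is smooth, this can be a product of Jacobians only if $\Delta$ is hyperelliptic, trigonal, or a plane quintic; see \cite{Shokurov} and \cite{Prokhorov}. But $\Delta\subset T\subset\P^5$ is a canonical curve cut out by quadrics, so it is none of these. By the Clemens--Griffiths criterion $X$ is non-rational.
\end{proof}

\section{Artin--Mumford-type double quadrics}\label{section:AM}

In this section $k$ is an admissible field, and $Y$ is the threefold $X(A,B,0)$ over $k$, where $(A,B)\ne(0,0)$. Our goal is to show that $Y$ has no decomposition of the diagonal. We start with the case $B\neq0$.

\begin{lemma}\label{lemma:parity}
Suppose that $B\neq0$, and let $\ell\subset Q$ be a general line. Then $\pi_*D\cdot\ell$ is even for every Weil divisor $D$ on $Y$.
\end{lemma}

\begin{proof}
Rescale so that $B=1$. By Lemma~\ref{lemma:sing}, the singular points of $Y$ are the points where three of the $x_i$ vanish, and the following additional nodes. If $A^2$ equals $\frac{45}{16}$, $3$, or $-5$, there is one more orbit, with $x$ proportional to
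$$
(4,4,4,4,-1),\qquad(1,1,1,0,0),\qquad\text{or}\qquad(3,3,3,-2,-2),
$$
respectively. If $A^2=\frac52$, there are two nodes over the vertex of $Q$. These four special values are non-zero and distinct in $k$.

Let $R$ be the ring of Witt vectors of $k$, or $k[[\tau]]$ in characteristic zero. Let $K$ be an algebraic closure of its fraction field. Lift $A$ to $\tilde A\in R$ as follows. If $A^2$ is special, let $\tilde A^2$ be the same rational number. Otherwise take any lift with $\tilde A^2\neq4$. Put $Y_R=X(\tilde A,1,0)$.

The surface $S_K$ has $20$ nodes of type (c), and at most one additional orbit of nodes. The cubics $x_ix_jt$ and $x_i^2x_j$ span all functions on the $20$ nodes. The cubics $x_ix_jx_l$ with distinct indices vanish there, and we claim that they span all functions on the additional orbit. This is clear for $(1,1,1,0,0)$. In the other two cases put $z_i=1/x_i$, so that $\sum z_i=0$. On the orbit our cubics are proportional to $z_iz_j$, $i\ne j$. Their span contains $z_i^2=(r+s)z_i-rs$, where $r$ and $s$ are the two values of $z_i$. Since $rs(r+s)\ne0$, it contains $1$ and $z_i$ as well, which proves the claim. By Lemma~\ref{lemma:Cl} we get
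\begin{equation}\label{eq:Cl}
\Cl(Y_K)=\pi^*\Cl(Q_K).
\end{equation}

Next we construct a simultaneous small resolution of $Y_R$. The additional nodes of $Y$ lift to nodes of $Y_K$, so near them the family is \'etale locally constant. Consider a point of $Y$ with $x_1=x_2=x_3=0$. Near it $e_4$ is a quadratic form in $x_1,x_2,x_3$ with variable coefficients, which at the point itself is a non-zero multiple of $e_2(x_1,x_2,x_3)$. So \'etale locally on $Q_R$ one has $e_4=v_1v_2+v_3^2$, where $v_1,v_2,v_3$ generate the ideal $(x_1,x_2,x_3)$. The tangent space of $Q$ contains the plane
$$
dx_1+dx_2+dx_3=dx_4=dx_5=0,
$$
and we may arrange that on this plane $dv_1,dv_2$ are independent and $dv_3=0$. The blow up of the ideal $(v_1,u-v_3)$ is the hypersurface
$$
\lambda_1^2v_1+2\lambda_0\lambda_1v_3=\lambda_0^2v_2
$$
in $Q_R\times\P^1$. It is smooth over $R$ near the fiber in question. The blow up is an isomorphism outside the locus $x_1=x_2=x_3=0$, which is finite over $R$.

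These local resolutions glue to an algebraic space $\hat Y$, smooth and proper over $R$. By smooth and proper base change,
$$
H^2(\hat Y_k,\Z_2)\cong H^2(\hat Y_K,\Z_2).
$$
Since $H^2(\hat Y_K,\OO)=0$, the latter group is generated by divisor classes. The line $\ell$ lifts to a line on $Q_R$ that misses the images of all singular points. By \eqref{eq:Cl} every class in $H^2(\hat Y_K,\Z_2)$ has even degree on its preimage. So the same holds over $k$, and $\pi_*D\cdot\ell=D\cdot\pi^{-1}(\ell)$ is even.
\end{proof}

\begin{proposition}\label{proposition:AM-1}
If $B\neq0$, then $Y$ has no decomposition of the diagonal.
\end{proposition}

\begin{proof}
Consider the class
$$
\alpha=\sum_{i<j}\Big(\frac{x_i}t,\frac{x_j}t\Big)\in\Br\big(k(Q)\big).
$$
It does not change if $t$ is replaced by any other linear form, so we omit the denominators. The hyperplane sections $H_i=\{x_i=0\}$ are distinct prime divisors on $Q$. The residue of $\alpha$ along $H_i$ is $\prod_{j\neq i}x_j=e_4|_{H_i}$, and there are no other residues. Since $e_4=u^2$ on $Y$, the pull-back $\alpha_Y$ is unramified along all prime divisors of $Y$.

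Suppose that $\alpha_Y=0$. Then $\alpha=(e_4,g)$ for some $g\in k(Q)^*$. Let $Z\ne S$ be a prime divisor with odd coefficient in $\mathrm{div}(g)+\sum H_i$. Comparing residues, we see that $e_4|_Z$ is a square. So $Z$ is the push-forward of a divisor on $Y$. The same is true for $S$. By Lemma~\ref{lemma:parity} the number $\big(\mathrm{div}(g)+\sum H_i\big)\cdot\ell=5$ is even, which is absurd. Hence $\alpha_Y\ne0$.

Finally, consider the henselization of $Y$ at a closed point. All its units are squares. If no $x_i$ vanishes at the point, then $\alpha_Y$ becomes trivial. Otherwise, since $B\ne0$, at most three of them vanish, and we may assume that $x_3$ does while $x_4$ and $x_5$ do not. Then $\alpha_Y$ becomes $(x_1x_2,x_1x_3)$. The equation
$$
u^2=(x_4x_5+x_3x_4+x_3x_5)\,x_1x_2+x_4x_5\,x_1x_3+x_4x_5\,x_2x_3
$$
shows that its norm form $\langle1,x_1x_2,x_1x_3,x_2x_3\rangle$ is isotropic. So $\alpha_Y$ again becomes trivial, and Lemma~\ref{lemma:Brauer} applies.
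\end{proof}

If $B=0$, the branch surface has triple points, and we use the conic bundle instead.

\begin{proposition}\label{proposition:AM-2}
The threefold $Y=X(1,0,0)$ has no decomposition of the diagonal.
\end{proposition}

\begin{proof}
Consider the birational morphism $X'\to Y$ from \S\ref{section:Coble}, where $X'\subset\P(U)$ is given by $e_2=0$. Since $Q$ is smooth, the conic bundle $X'\to T$ is flat. By Lemma~\ref{lemma:discriminant} its discriminant is the union of the anticanonical curves $E_\pm=\{m=\pm\ii h\}$. They meet transversally at five points.

Put $a=a_4$. On $T$ one has
$$
a_3a_5=\frac{m}{a(a+1)},\qquad a_3+a_5=\frac m{a+1}-1.
$$
Computing $(a_3-a_5)^2$ for $m^2=-1$, we see that $E_\pm\cap M_{0,5}$ is birational to the double cover of the $a$-line branched at the roots of
$$
a(a+2)(a^2-2ma-2m).
$$
These four roots are distinct in characteristic other than $2$ and $5$. An anticanonical curve on $T$ with a component of geometric genus one is smooth and irreducible. So $E_\pm$ are smooth elliptic curves, and $a(a+2)$ defines non-trivial \'etale double covers $\eta_\pm$ of them.

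For $m^2=-1$ the discriminant of the form \eqref{eq:binary} equals $2a(a+2)/m$. So the class $\gamma\in\Br(k(T))$ of the generic conic has residues $\eta_+$ and $\eta_-$. We now argue as Artin and Mumford did. By \cite[\S3, Theorem~1]{AM} one has $\gamma=\gamma_++\gamma_-$, where $\gamma_\pm$ has order $2$ and its only residue is $\eta_\pm$. The kernel of $\Br(k(T))\to\Br(k(X'))$ is $\{0,\gamma\}$. Hence $\gamma_+$ and $\gamma_-$ have the same non-zero pull-back $\alpha$. It is unramified outside the five fibers over $E_+\cap E_-$, and thus along all prime divisors of~$X'$.

A flat conic bundle with a nodal discriminant has at most one singular point over each node, and no other singular points. The cover $\eta_+$ splits over the henselization of $T$ at a node. So $\gamma_+$ becomes unramified there, and hence trivial. Thus $\alpha$ satisfies the assumptions of Lemma~\ref{lemma:Brauer} on $X'$.

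It remains to bound the exceptional locus of $X'\to Y$. Since $\det U\cong\omega_T$, one has $\omega_{X'}\cong\OO(-1)$. So the morphism is crepant, and it is an isomorphism over the smooth locus of $Y$. By Lemma~\ref{lemma:sing} the singular points of $Y$ are the permutations of $x=(1,0,0,0,0)$. The fiber over this point embeds into the curve $M_{234}=0$ in $T$, see \eqref{eq:minors}. Hence the exceptional locus has dimension at most $1$, and Lemma~\ref{lemma:Brauer} applies.
\end{proof}

Now we can prove the results stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{theorem:stable}]
Case (i) follows from Propositions~\ref{proposition:AM-1} and~\ref{proposition:AM-2} and Remark~\ref{remark:vertex}. Case (iii) is Proposition~\ref{proposition:two}.

In case (ii) the finitely generated field $\Q(A,B,C)$ has a discrete valuation $v$ such that $v(30)=0$ and either $v(A^4/C)<0$ or $v(B^2/C)<0$. After a finite extension of the field and a rescaling we may assume that
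$$
\min\big(v(A),v(B)/2,v(C)/4\big)=0.
$$
Then $v(C)>0$. So \eqref{eq:X} defines a flat family over the valuation ring whose geometric special fiber is $X(\bar A,\bar B,0)$ over an admissible field, with $(\bar A,\bar B)\ne(0,0)$. By Propositions~\ref{proposition:AM-1} and~\ref{proposition:AM-2} this fiber has no decomposition of the diagonal. Hence $X(A,B,C)$ is not stably rational.

If $X_{\mu,\nu}$ is stably rational, then by (i) and (ii) the triple \eqref{eq:dictionary} is a rescaling of a triple of algebraic numbers. Since $2A^2-5B=-\frac12$, it is itself algebraic, and so are $\mu$ and $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
The first assertion is Lemma~\ref{lemma:normal-form}. If $C=0$, then $X$ is non-rational by Theorem~\ref{theorem:stable}(i). If $C(B^2-4C)\neq0$, we apply Proposition~\ref{proposition:general} and Remark~\ref{remark:vertex}. If $B^2=4C\neq0$, then $\kappa=A^2/B$ determines the triple up to rescaling. The values $\kappa=\frac{15}2$ and $\kappa=\frac52$ give the two rational threefolds of Proposition~\ref{proposition:rational}, and all other values give non-rational ones by Corollary~\ref{corollary:Prym}.

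Finally, the rescalings of $(15,30,225)$ with $2A^2-5B=-\frac12$ are given by $A^2=-\frac38$, $B=-\frac1{20}$, and $C=\frac1{1600}$. By \eqref{eq:dictionary} they correspond to the pairs~\eqref{eq:rational-mu-nu}.
\end{proof}

\end{document}
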